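\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{Main}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Prob}[Thm]{Problem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coker}{coker}
\newcommand{\K}{\mathbb K}
\newcommand{\Ks}{\overline{\mathbb K}}
\newcommand{\bL}{\mathbb L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\cG}{\mathfrak G}
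\newcommand{\tcG}{\widetilde{\mathfrak G}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}

\title[Real Burnside rings over arbitrary fields]{Burnside rings for Real $2$-representation theory: Arbitrary $2$-groups and fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the Grothendieck ring of Real $2$-modules of an arbitrary $\Z_2$-graded $2$-group over an arbitrary field with a cohomological Burnside ring. This removes both hypotheses from a theorem of Rumynin and Young, and also covers anti-linear actions. Their Morita model by strict separable algebras holds for a suitable presentation of every $2$-group, but not for every presentation. We give a necessary and sufficient homological condition in the finitely generated case, and a model by infinite matrices in general. Finally, we show that characters on closed surfaces determine Real $2$-representations over an algebraically closed field of characteristic zero.
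\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A $2$-representation of a $2$-group is a coherent action on a linear category. When the category is a Kapranov--Voevodsky $2$-vector space, such an action amounts to a permutation representation with additional cohomological data; see Elgueta \cite{El} and Osorno \cite{Os}. Generalized Burnside rings, studied by Gunnells, Rose and Rumynin \cite{GRR}, organize data of this kind. Rumynin and Wendland \cite{RW} use them to describe the Grothendieck ring of $2$-representations of a $2$-group with finite fundamental group, and they recognize the $2$-characters of Ganter and Kapranov \cite{GK} among the marks.

In the Real theory of Young \cite{Yo}, the $2$-group is $\Z_2$-graded and its odd elements act contravariantly. Rumynin and Young \cite{RY} prove two main theorems in this setting. Let the $2$-group be presented by a graded crossed module $\cG=(G_2\to G_1)$ with $G_1$ \emph{finite}, and let the field $\K$ be \emph{separably closed}. Then Real $2$-representations are modelled by separable algebras with a strict action of $\cG$ \cite[Theorem 3]{RY}, and their Grothendieck ring is a generalized Burnside ring of $\pi_1(\cG)$ \cite[Theorem 4]{RY}.

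In this paper we determine what becomes of these theorems without the two hypotheses. We work with Real $2$-modules, that is, Real $2$-representations on the Morita bicategory of separable $\K$-algebras. Over a separably closed field these are the Real $2$-representations on $2$-vector spaces. Our method is to present the $2$-group with $G_1$ free. Every action then becomes strict, and Galois descent can be carried out on algebras. The underlying ideas have precedents. Strictification by a change of presentation appears in \cite[Proposition 3.2]{RY}. Galois descent for categories is used by Etingof and Gelaki \cite{EG}, and equivariant Brauer groups go back to Fr\"ohlich and Wall \cite{FW}.

We now go through the contents and state the main theorems.

Chapters~\ref{s:crossed} and~\ref{s:actions} treat the cohomology of crossed modules and their actions. In Chapter~\ref{s:class} we classify Real $2$-modules. Chapter~\ref{s:ring} contains the main result. Write $\Ks$ for a separable closure of $\K$.

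\begin{Main}[Theorem~\ref{t:burnside}]\label{m:1}
Let $\cG$ be any $\Z_2$-graded crossed module and $\K$ any field. The Grothendieck ring of Real $2$-modules of $\cG$ over $\K$ is isomorphic to the generalized Burnside ring
\[
\B^{\Phi}\big(\pi_1(\cG)\times\Gal(\Ks/\K)\big).
\]
Here, for an open subgroup $U$ of finite index, $\Phi(U)$ is the second cohomology group of the preimage of $U$ in $\cG\times\Gal(\Ks/\K)$ with twisted coefficients $\Ks^\times$, as defined in \eqref{e:Phi}.
\end{Main}

When $G_1$ is finite and $\K=\Ks$, this is \cite[Theorem 4]{RY}. When $\cG$ is trivial, it is Jacobson's description of the Brauer ring of a field \cite{Ja}. In Theorem~\ref{t:burnside} we also let $\cG$ act on $\K$ through a finite group. This includes the anti-linear theory, which is not treated in \cite{RY}.

Chapter~\ref{s:morita} concerns the Morita model. We say that $\cG$ has the \emph{Morita property} over $\K$ if every Real $2$-module comes from a strict separable $\cG$-algebra. This property can fail, even for a presentation of a finite $2$-group over $\mathbb C$. For $P\le\pi_1(\cG)$, let $\overline P\le G_1$ be its preimage and put $\cG_P=(G_2\to\overline P)$.

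\begin{Main}[Proposition~\ref{p:free}, Theorems~\ref{t:criterion} and~\ref{t:infinite}]\label{m:2}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Every $\Z_2$-graded $2$-group has a presentation with the Morita property over every field.
\item Let $G_1$ be finitely generated. Then $\cG$ has the Morita property over $\mathbb C$, or equivalently over every field, if and only if for each $P\le\pi_1(\cG)$ of finite index there is $U\le\overline P$ of finite index such that the map $H_2(U)\to H_2(\cG_P)$ on integral homology is zero.
\item For any $\cG$ and $\K$, every Real $2$-module is the category of semisimple finitely generated projective modules over a strict $\cG$-algebra of row and column finite matrices with entries in a separable algebra.
\end{enumerate}
\end{Main}

Theorem~\ref{t:criterion} also gives an exact criterion for each individual field. Part~(i) and Remark~\ref{r:weak} answer the second question of \cite[Problem 3.1]{RY}. Theorem~\ref{t:criterion} answers the first question for separable algebras and finitely generated $G_1$. For general $G_1$ we have only a criterion in terms of projective representations, and we show that the homological one is false. Part~(iii) is a Real version of the semimatrix model of \cite[\S 3]{RW}. The existence of such a version is left open in the remark after \cite[Corollary 5.1]{RY}.

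The $2$-characters of \cite{GK,RW,RY} live on the torus and the Klein bottle, and they do not determine a $2$-representation \cite{Os}. In Chapter~\ref{s:char} we allow all closed surfaces.

\begin{Main}[Theorem~\ref{t:char}]
Let $\K$ be algebraically closed of characteristic zero. A Real $2$-module of any $\cG$ is determined up to equivalence by its surface character. If $\pi_1(\cG)$ and $\pi_2(\cG)$ are finite, then every ring homomorphism from the Grothendieck ring to $\K$ is evaluation of the character on some surface.
\end{Main}

\section{Crossed modules and their cohomology}\label{s:crossed}

\subsection{Graded crossed modules}

Let $\cG=(G_2\xrightarrow{\partial}G_1)$ be a crossed module, with $\pi_1(\cG)=\coker\partial$ and $\pi_2(\cG)=\ker\partial$. Its $2$-group $\tcG$ is the monoidal groupoid with objects $g\in G_1$ and morphisms $x\colon g\to\partial(x)g$, $x\in G_2$. The tensor product of this morphism with a morphism $x'$ is $x\cdot{}^gx'$. Every small $2$-group is equivalent to some $\tcG$. We regard a group $U$ as the crossed module $1\to U$.

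We assume throughout that $\cG$ comes with homomorphisms
\[
\pi\colon\pi_1(\cG)\to\Z_2=\{\pm1\},\qquad \kappa\colon\pi_1(\cG)\to\Aut(\K),
\]
where $\kappa$ has finite image. An element $g$ is \emph{even} or \emph{odd} according to $\pi(g)$. The setting of \cite{RY}, and of the theorems in the introduction, is that of trivial $\kappa$. The anti-linear theory has trivial $\pi$ and $\kappa$ with values in $\Gal(\mathbb C/\mathbb R)$.

A surjective homomorphism $q\colon F\to G_1$ defines a crossed module
\begin{equation}\label{e:cover}
q^*\cG=(C\xrightarrow{\partial}F),\qquad C=\{(f,x)\in F\times G_2\mid q(f)=\partial x\},\qquad \partial(f,x)=f.
\end{equation}
The morphism $q^*\cG\to\cG$ induces a functor of $2$-groups which is fully faithful and surjective on objects, hence an equivalence. In particular, every $2$-group has a presentation with $G_1$ free.

\subsection{Extensions}

Let $M$ be a $\pi_1(\cG)$-module, written multiplicatively.

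\begin{Def}
An \emph{extension} of $\cG$ by $M$ is a group extension $1\to M\to E\xrightarrow{p}G_1\to1$ inducing the given action on $M$, together with a homomorphism $\iota\colon G_2\to E$ such that
\[
p\iota=\partial,\qquad e\,\iota(x)\,e^{-1}=\iota({}^{p(e)}x)\quad(e\in E,\ x\in G_2).
\]
The isomorphism classes of extensions form an abelian group $H^2(\cG,M)$ under the Baer product.
\end{Def}

Note that $\iota(G_2)$ centralizes $M$. Pullback and pushout make $H^2(\cG,M)$ contravariant in $\cG$ and covariant in $M$. For the rest of this chapter, fix $q\colon F\to G_1$ as in \eqref{e:cover} with $F$ free. The following is a version of Mac Lane's formula \cite{ML}.

\begin{Lem}\label{l:maclane}
There is an isomorphism $H^2(\cG,M)\simeq\Hom_F(C,M)/\partial^*\Der(F,M)$.
\end{Lem}

\begin{proof}
Given $(E,\iota)$, lift $q$ to a homomorphism $\varphi\colon F\to E$ and put
\[
\chi(f,x)=\varphi(f)\iota(x)^{-1}\in M.
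\]
Then $\chi$ is $F$-equivariant, and it is a homomorphism because $\iota(G_2)$ centralizes $M$. The other lifts are the products $d\cdot\varphi$ with $d\in\Der(F,M)$, and they multiply $\chi$ by $d\circ\partial$. Baer products correspond to pointwise products.

Conversely, given $\chi$, let $E_\chi$ be the quotient of $M\rtimes F$ by the normal subgroup $\{(\chi(r,1)^{-1},r)\mid r\in\ker q\}$. Let $\iota(x)$ be the class of $(\chi(f,x)^{-1},f)$, for any $f$ with $q(f)=\partial x$. This is an extension, and the lift $f\mapsto(1,f)$ returns $\chi$. If $\chi$ comes from $(E,\iota,\varphi)$, then $(m,f)\mapsto m\varphi(f)$ is an isomorphism $E_\chi\to E$ of extensions.
\end{proof}

\begin{Lem}\label{l:shapiro}
Let $P\le\pi_1(\cG)$ have finite index, and let $M$ be coinduced from a $P$-module $M_0$. Restriction followed by the projection $M\to M_0$ is an isomorphism $H^2(\cG,M)\simeq H^2(\cG_P,M_0)$.
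\end{Lem}

\begin{proof}
The group $F_P=q^{-1}(\overline P)$ is free, and the cover $F_P\to\overline P$ gives the same group $C$. Inner derivations vanish on $\partial C$. So Lemma~\ref{l:maclane} identifies the two groups with the cokernels of
\[
H^1(F,M)\to\Hom_F(C,M),\qquad H^1(F_P,M_0)\to\Hom_{F_P}(C,M_0).
\]
Restriction and projection identify the sources by Shapiro's lemma, and the targets by Frobenius reciprocity.
\end{proof}

\subsection{The second homology group}

Let $C_F$ be the group of $F$-coinvariants of $C^{\ab}$, and put
\[
H_2(\cG)=\ker(C_F\to F^{\ab}).
\]
The exact sequences of low degree for the fibration $BC\to BF\to B\cG$ identify $H_2(\cG)$ and $H^2(\cG,M)$ with the homology and cohomology of the classifying space; compare Ellis \cite{Ell}. For a group, the definition is Hopf's formula. Using preimages in $F$ as free covers, we obtain natural maps $H_2(U)\to H_2(\cG_P)\to H_2(\cG)$ for $U\le\overline P$. If $E$ is a group over $G_1$, we write $E_U$ for the preimage of $U\le G_1$.

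\begin{Lem}\label{l:uct}
Let $\pi_1(\cG)$ act trivially on $M$. There is a surjection
\[
H^2(\cG,M)\to\Hom(H_2(\cG),M),\qquad [E,\iota]\mapsto\chi_E,
\]
such that, for each $U\le G_1$, the composition of $H_2(U)\to H_2(\cG)$ with $\chi_E$ has image $M\cap[E_U,E_U]$.
\end{Lem}

\begin{proof}
Here $\Hom_F(C,M)=\Hom(C_F,M)$ and $\Der(F,M)=\Hom(F^{\ab},M)$. So the restriction $\chi_E$ of $\chi$ to $H_2(\cG)$ is well defined. The quotient $C_F/H_2(\cG)$ embeds in $F^{\ab}$ and is therefore free abelian. Hence $H_2(\cG)$ is a direct summand of $C_F$, which gives surjectivity. Put $F'=q^{-1}(U)$. The image of $H_2(U)$ is $\varphi(\ker q\cap[F',F'])$. This equals $M\cap[E_U,E_U]$, because $E_U=M\varphi(F')$ and $M$ is central.
\end{proof}

\section{Actions of crossed modules on categories and algebras}\label{s:actions}

\subsection{Real $2$-modules}

An \emph{action} of $\cG$ on a $\K$-linear category $\C$ is a monoidal functor $\rho$ from $\tcG$ to the monoidal groupoid of covariant and contravariant autoequivalences of $\C$. We require $\rho(g)$ to be $\kappa(g)$-semilinear, and to be contravariant exactly when $g$ is odd. For an object $V$ and an isomorphism $u$, write
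\[
g\cdot V=\rho(g)(V),\qquad g\cdot u=\rho(g)(u)^{\pi(g)}.
\]
Thus every $g$ acts covariantly on isomorphisms; this is the operation used to compose natural isomorphisms horizontally. We suppress the coherence isomorphisms $g\cdot h\cdot V\simeq gh\cdot V$ and $1\cdot V\simeq V$. Each $x\in G_2$ gives a natural isomorphism $\rho_{x,V}\colon V\to\partial x\cdot V$, and monoidality implies
\begin{equation}\label{e:rho}
\rho_{xx',V}=(\partial x\cdot\rho_{x',V})\circ\rho_{x,V},\qquad g\cdot\rho_{x,V}=\rho_{{}^gx,\,g\cdot V}.
\end{equation}
Two actions are \emph{equivalent} if there is a $\K$-linear equivalence commuting with them up to coherent isomorphism.

The \emph{completion} of a linear category is obtained by adjoining finite direct sums and images of idempotents. It commutes with taking opposites, so actions extend to completions. The completion of an algebra $A$, viewed as a category with one object, is the category $\proj A$ of finitely generated projective right modules.

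\begin{Def}
A \emph{Real $2$-module} is an action on a category equivalent to $\proj A$ for a separable $\K$-algebra $A$. It is \emph{split} if $A$ is a product of matrix algebras over $\K$.
\end{Def}

For trivial $\kappa$ this is the notion of \cite[\S 2.6]{RY}, by Morita theory and the duality $\Hom_A(-,A)\colon(\proj A)^{\op}\simeq\proj A^{\op}$; compare \cite{LV}. The split ones are the Real $2$-representations on $2$-vector spaces.

The sum $\C\boxplus\C'$ is the product category. The product $\C\boxtimes\C'$ is the completion of $\C\otimes_\K\C'$ with the diagonal action. Equivalence classes of Real $2$-modules form a semiring, whose Grothendieck ring we denote by $K_0(\cG,\K)$. Pullback along $q^*\cG\to\cG$ is an isomorphism of these semirings, since the two $2$-groups are equivalent.

A \emph{strict $\cG$-algebra} is a $\K$-algebra $B$ with a $\kappa$-semilinear action of $G_1$ and a homomorphism $\omega\colon G_2\to B^\times$. Even elements act by automorphisms, odd elements act by anti-automorphisms, and
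\begin{equation}\label{e:strict}
(\partial x)(b)=\omega(x)\,b\,\omega(x)^{-1},\qquad\omega({}^gx)=g(\omega(x))^{\pi(g)}.
\end{equation}
These data define an action on the one object category $B$, with identity coherence isomorphisms and $\rho_x=\omega(x)$. Its completion is denoted by $\Theta_B$. A Real $2$-module is \emph{strictifiable} if it is equivalent to some $\Theta_B$. In that case $B$ is separable, because separability is a Morita invariant.

\subsection{Equivariant objects}

Let $\cG$ act on $\C$. For an object $V$, let $E(V)$ be the group of pairs $(g,\alpha)$, where $g\in G_1$ and $\alpha\colon g\cdot V\to V$ is an isomorphism. The product is
\[
(g,\alpha)(h,\beta)=(gh,\ \alpha\circ(g\cdot\beta)).
\]
The projection $E(V)\to G_1$ has kernel $\End(V)^\times$, and its image is the stabilizer of the isomorphism class of $V$. Put $\iota_V(x)=(\partial x,\rho_{x,V}^{-1})$. By \eqref{e:rho} and naturality, $\iota_V$ is a homomorphism and
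\[
(g,\alpha)\,\iota_V(x)\,(g,\alpha)^{-1}=\iota_V({}^gx).
\]
The group $E(V)$ acts on $\End(V)$: the element $e=(g,\alpha)$ sends $b$ to $e(b)=\alpha\circ\rho(g)(b)\circ\alpha^{-1}$. Units of $\End(V)$ act by conjugation, and $\iota_V(G_2)$ acts trivially by naturality. For a unit $b$ we have $ebe^{-1}=e(b)^{\pi(g)}$ in $E(V)$.

For $U\le G_1$, a \emph{$U$-equivariant structure} on $V$ is a homomorphism $s\colon U\to E(V)$ over $G_1$. We write $s(g)=(g,\alpha_g)$, and we omit $U$ when $U=G_1$. We call $V$ a \emph{generator} if every object is a summand of a finite sum of copies of $V$.

\begin{Lem}\label{l:generator}
Suppose that $\C$ is its own completion, and let $V$ be an equivariant object. Then $B=\End(V)$ is a strict $\cG$-algebra, with $G_1$ acting through $s$ and
\[
\omega(x)=s(\partial x)\iota_V(x)^{-1}.
\]
The action $\Theta_B$ is equivalent to the action on the full subcategory of summands of finite sums of copies of $V$. In particular, a Real $2$-module is strictifiable if and only if it has an equivariant generator.
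\end{Lem}

\begin{proof}
The map $\omega$ is a homomorphism since $\iota_V(G_2)$ centralizes $B^\times$. The identities \eqref{e:strict} follow from the properties of $E(V)$ just listed. Consider the fully faithful functor $B\to\C$ with image $V$. The isomorphisms $\alpha_g$ make it equivariant. Indeed, they are natural by the definition of the action on $B$, they are multiplicative because $s$ is, and $\alpha_{\partial x}\circ\rho_{x,V}=\omega(x)$. Now pass to completions. Conversely, $B\in\Theta_B$ is an equivariant generator, and its endomorphisms form the strict algebra $B$.
\end{proof}

\subsection{Strictification}

\begin{Lem}\label{l:induce}
Let $U\le G_1$ have finite index. A Real $2$-module is strictifiable if and only if it has a $U$-equivariant generator.
\end{Lem}

\begin{proof}
Let $V$ be such a generator and $T$ a left transversal to $U$. Put $W=\bigoplus_{t\in T}t\cdot V$. For $g\in G_1$, define $g\cdot W\to W$ to be the monomial matrix with entries
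\begin{equation}\label{e:induce}
t'\cdot\alpha_u\colon\ g\cdot t\cdot V=t'\cdot u\cdot V\longrightarrow t'\cdot V,\qquad gt=t'u,\quad t'\in T,\ u\in U.
\end{equation}
The operation $g\cdot(-)$ acts entrywise on invertible monomial matrices. This holds for odd $g$ too, since both $\rho(g)$ and inversion transpose the shape. If $ht=t'u$ and $gt'=t''u'$, then
\[
(t''\cdot\alpha_{u'})\circ(g\cdot t'\cdot\alpha_u)=t''\cdot\big(\alpha_{u'}\circ(u'\cdot\alpha_u)\big)=t''\cdot\alpha_{u'u}.
\]
So $W$ is an equivariant generator. Both implications now follow from Lemma~\ref{l:generator}.
\end{proof}

\begin{Prop}\label{p:free}
If $G_1$ is virtually free, then every Real $2$-module is strictifiable.
\end{Prop}

\begin{proof}
Let $V$ be the sum of one simple object from each isomorphism class. It is a generator, and $E(V)\to G_1$ is surjective. This map splits over any free subgroup, so Lemma~\ref{l:induce} applies.
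\end{proof}

\begin{Rem}\label{r:weak}
For this $V$, a normalized set-theoretic section $s$ makes $\End(V)$ an N-weak $\cG$-algebra in the sense of \cite[\S 3.1]{RY}, with factor set $s(gh)s(h)^{-1}s(g)^{-1}$. Thus all Real $2$-modules come from separable N-weak algebras. In the other direction, any N-weak algebra $A$, separable or not, gives an action on $\proj A$ that fixes the class of $A$. If $G_1$ is free, then $E(A)\to G_1$ splits, so $A$ is $\cG$-Morita equivalent to a strict algebra by Lemma~\ref{l:generator}. Hence every $2$-group has a presentation of the kind sought in \cite[Problem 3.1]{RY}.
\end{Rem}

\section{The classification of Real $2$-modules}\label{s:class}

\subsection{The split case}

For a finite $\pi_1(\cG)$-set $X$, make $\Map(X,\K^\times)$ into a module by
\begin{equation}\label{e:coeff}
({}^g\lambda)(y)=\kappa(g)\big(\lambda(g^{-1}y)\big)^{\pi(g)},\qquad y\in X.
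\end{equation}
Consider pairs $(X,c)$ with $c\in H^2(\cG,\Map(X,\K^\times))$. An isomorphism of pairs is an equivariant bijection that matches the classes. Define
\begin{equation}\label{e:ops}
\begin{aligned}
(X,c)+(X',c')&=(X\sqcup X',\,(c,c')),\\
(X,c)\cdot(X',c')&=(X\times X',\,\mathrm{pr}_1^*c\cdot\mathrm{pr}_2^*c').
\end{aligned}
\end{equation}

Let $\C$ be a split Real $2$-module. Let $X$ be its set of isomorphism classes of simple objects, with representatives $S_y$, and put $S=\bigoplus_yS_y$. Then $\End(S)=\Map(X,\K)$, and $(E(S),\iota_S)$ is an extension of $\cG$ by the module \eqref{e:coeff}. Let $c$ be its class. Variants of the next result appear in \cite{El,Os,Yo}. We need it for semilinear actions of arbitrary crossed modules.

\begin{Prop}\label{p:split}
The assignment $\C\mapsto(X,c)$ is an isomorphism from the semiring of equivalence classes of split Real $2$-modules to the semiring of isomorphism classes of pairs.
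\end{Prop}

\begin{proof}
Equivalent Real $2$-modules give isomorphic pairs. Now start from a set $X$ and an extension $(E,\iota)$, with projection $p\colon E\to G_1$. Put $O=\Map(X,\K)$. Let $E$ act on $O$ through its actions on $X$ and $\K$, and set
\[
\omega(e,x)=e\,\iota(x)^{-1}\in O^\times\qquad\text{whenever }p(e)=\partial x.
\]
By \eqref{e:coeff} and the definition of an extension, $O$ is a strict $p^*\cG$-algebra. So there is a split Real $2$-module $\C(X,E)$ of $\cG$, unique up to equivalence, whose pullback to $p^*\cG$ is $\Theta_O$.

For any $\C$, an equivariant structure on $S$ for the pulled back action is a homomorphism $s\colon E\to E(S)$ over $G_1$. The strict structure that it induces on $\End(S)$ has
\begin{equation}\label{e:taut}
\omega(e,x)=s(e)\,\iota_S(x)^{-1}.
\end{equation}
If $E=E(S)$, take $s$ to be the identity. Lemma~\ref{l:generator} then gives $\C\simeq\C(X,E(S))$.

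If instead $\C=\C(X,E)$, the equivariant generator $O$ of $\Theta_O$ identifies the set of simple objects with $X$. It also provides a homomorphism $s$ for which \eqref{e:taut} equals $e\,\iota(x)^{-1}$. Taking $x=1$ shows that $s$ is the identity on $O^\times$. Taking $e=\iota(x)$ shows that $s\iota=\iota_S$. So $s$ is an isomorphism of extensions, and the two constructions are inverse.

Sums are clearly preserved. The simple objects of $\C\boxtimes\C'$ are the $S_y\otimes S'_{y'}$. The homomorphism
\[
E(S)\times_{G_1}E(S')\to E(S\otimes S'),\qquad\big((g,\alpha),(g,\alpha')\big)\mapsto(g,\alpha\otimes\alpha'),
\]
respects the maps $\iota$, and on kernels it is $(\lambda,\lambda')\mapsto\mathrm{pr}_1^*\lambda\cdot\mathrm{pr}_2^*\lambda'$. Hence products are preserved.
\end{proof}

If $P\le\pi_1(\cG)$ fixes $y\in X$, then restriction and evaluation at $y$ give a class $c_y\in H^2(\cG_P,\K^\times)$. Restricting each $\alpha$ to the summand $S_y$ shows that
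\begin{equation}\label{e:cy}
c_y=[E(S_y)_{\overline P},\ \iota_{S_y}].
\end{equation}

\subsection{Galois descent}

Let $k\subseteq\K$ be the fixed field of the image of $\kappa$, so that $\K/k$ is a finite Galois extension. A \emph{level} is a finite Galois extension $\bL/k$ with $\K\subseteq\bL\subseteq\Ks$. Put
\[
G_1^{\bL}=\{(g,\sigma)\in G_1\times\Gal(\bL/k)\mid\sigma|_\K=\kappa(g)\}.
\]
This is an extension of $G_1$ by $\Gamma=\Gal(\bL/\K)$. It acts on $G_2$ through $G_1$, and $x\mapsto(\partial x,1)$ defines a crossed module $\cG^{\bL}$. The element $(g,\sigma)$ has the parity of $g$ and acts on $\bL$ by $\sigma$.

For a Real $2$-module $\C$ of $\cG$, let $\C_\bL$ be the completion of $\bL\otimes_\K\C$, with $(g,\sigma)$ acting by $\sigma\otimes\rho(g)$. This is a Real $2$-module of $\cG^\bL$ over $\bL$. For a strict algebra $A$ we have $(\Theta_A)_\bL\simeq\Theta_{\bL\otimes A}$.

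\begin{Prop}\label{p:descent}
The assignment $\C\mapsto\C_\bL$ is an isomorphism from the semiring of Real $2$-modules of $\cG$ over $\K$ to that of $\cG^\bL$ over $\bL$. Moreover, $\C$ is strictifiable if and only if $\C_\bL$ is.
\end{Prop}

\begin{proof}
Extension of scalars preserves sums and products. Let $B$ be a strict separable $\cG^\bL$-algebra. The even normal subgroup $\Gamma$ acts trivially on $G_2$, so it fixes $\omega(G_2)$ by \eqref{e:strict}. Hence $B^\Gamma$ is a strict $\cG$-algebra. By Galois descent for vector spaces, multiplication is an isomorphism
\begin{equation}\label{e:speiser}
\bL\otimes_\K B^\Gamma\simeq B
\end{equation}
of strict $\cG^\bL$-algebras. In particular, $B^\Gamma$ is separable.

To prove bijectivity we may assume that $G_1$ is free, since $(q^*\cG)^\bL$ is the pullback of $\cG^\bL$ along the surjection $F^\bL\to G_1^\bL$. Then $G_1^\bL$ is virtually free. By Proposition~\ref{p:free}, all Real $2$-modules of $\cG$ and of $\cG^\bL$ are strictifiable. Surjectivity follows from \eqref{e:speiser}.

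For injectivity, suppose that $\Theta_{\bL\otimes A}\simeq\Theta_{\bL\otimes A'}$. This Real $2$-module has equivariant generators $V$ and $V'$ with strict endomorphism algebras $\bL\otimes A$ and $\bL\otimes A'$. Consider the strict $\cG$-algebra
\[
\Lambda=\End(V\oplus V')^\Gamma.
\]
The projector $\varepsilon$ onto $V$ is fixed by $G_1^\bL$, so it is a $G_1$-invariant idempotent of $\Lambda$. We have $\Lambda\varepsilon\Lambda=\Lambda$, because this holds after extending scalars to $\bL$. Thus the image of $\varepsilon$ is an equivariant generator of $\Theta_\Lambda$. Its strict endomorphism algebra is $\varepsilon\Lambda\varepsilon=(\bL\otimes A)^\Gamma=A$. Lemma~\ref{l:generator} gives $\Theta_A\simeq\Theta_\Lambda$, and likewise $\Theta_{A'}\simeq\Theta_\Lambda$.

Return to general $G_1$. If $\C_\bL\simeq\Theta_B$, then \eqref{e:speiser} and injectivity give $\C\simeq\Theta_{B^\Gamma}$. The converse is clear.
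\end{proof}

\section{The Grothendieck ring of Real $2$-modules}\label{s:ring}

\subsection{Generalized Burnside rings}

Put
\[
\Pi=\{(g,\sigma)\in\pi_1(\cG)\times\Gal(\Ks/k)\mid\sigma|_\K=\kappa(g)\}.
\]
For trivial $\kappa$ this is $\pi_1(\cG)\times\Gal(\Ks/\K)$. A subgroup of $\Pi$ is \emph{open} if it contains $\Gal(\Ks/\bL)$ for some level $\bL$. All finite $\Pi$-sets are assumed to have open stabilizers. On such a set $X$, the action factors through $\Pi/\Gal(\Ks/\bL)=\pi_1(\cG^\bL)$ for all large $\bL$. Define
\[
\Phi(X)=\varinjlim_{\bL}H^2\big(\cG^\bL,\Map(X,\bL^\times)\big),
\]
where the transition maps are given by pullback and inclusion of coefficients. This contravariant functor takes disjoint unions to products. For an open subgroup $U$ of finite index, write $\Phi(U)$ for $\Phi(\Pi/U)$. Lemma~\ref{l:shapiro} gives
\begin{equation}\label{e:Phi}
\Phi(U)=\varinjlim_{\bL}H^2\big((\cG^\bL)_{U/\Gal(\Ks/\bL)},\ \bL^\times\big),\qquad{}^{(g,\sigma)}\lambda=\sigma(\lambda)^{\pi(g)}.
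\end{equation}

\begin{Def}[cf.\ \cite{Ja,GRR}]
The ring $\B^\Phi(\Pi)$ is the Grothendieck ring of isomorphism classes of pairs $(X,c)$, where $X$ is a finite $\Pi$-set and $c\in\Phi(X)$, under the operations \eqref{e:ops}.
\end{Def}

Decomposition into orbits shows that the additive monoid of pairs is free. Its basis consists of the conjugacy classes $\langle U,c\rangle$, where $U$ is open of finite index and $c\in\Phi(U)$. Decomposing a product of two orbits gives
\[
\langle U,c\rangle\cdot\langle U',c'\rangle=\sum_{UgU'\subseteq\Pi}\big\langle U\cap gU'g^{-1},\ \res(c)\cdot\res({}^gc')\big\rangle.
\]

A point $y\in X^U$ defines a map $\Pi/U\to X$, along which $c$ pulls back to $c_y\in\Phi(U)$. The \emph{mark} at $U$ is the homomorphism to the group ring
\[
m_U\colon\B^\Phi(\Pi)\to\Z[\Phi(U)],\qquad(X,c)\mapsto\sum_{y\in X^U}[c_y].
\]

\begin{Lem}\label{l:marks}
The marks are jointly injective, also after extending scalars to a field of characteristic zero.
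\end{Lem}

\begin{proof}
In a non-zero combination of basis elements, choose a term $\langle U,c\rangle$ with $U$ of least index. The mark $m_U$ kills all terms whose subgroup is not conjugate to $U$. The other terms can be written as $\langle U,c'\rangle$, and
\[
m_U\langle U,c'\rangle=\sum_{n\in N_\Pi(U)/U}[{}^nc'].
\]
These sums are non-zero, and they have disjoint supports for distinct basis elements.
\end{proof}

\subsection{The Grothendieck ring}

\begin{Thm}\label{t:burnside}
For every $\cG$ and $\K$ there is a ring isomorphism
\[
K_0(\cG,\K)\simeq\B^\Phi(\Pi).
\]
It takes the equivalence classes of indecomposable Real $2$-modules bijectively to the basis elements $\langle U,c\rangle$. Two Real $2$-modules are equivalent if and only if they have the same class in $K_0(\cG,\K)$.
\end{Thm}

\begin{proof}
For a level $\bL$, let $\mathcal M_\bL$ be the semiring of classes of Real $2$-modules $\C$ for which $\C_\bL$ is split. Every separable algebra is split by a finite separable extension. So the semiring of all Real $2$-modules is the directed union of the $\mathcal M_\bL$.

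By Propositions~\ref{p:descent} and~\ref{p:split}, $\mathcal M_\bL$ is isomorphic to the semiring $\mathcal P_\bL$ of pairs $(X,c)$, where $X$ is a finite $\pi_1(\cG^\bL)$-set and $c\in H^2(\cG^\bL,\Map(X,\bL^\times))$.

Let $\bL\subseteq\bL'$ and $\C\in\mathcal M_\bL$. Extension of scalars identifies the simple objects of $\C_\bL$ with those of $\C_{\bL'}$. The map $\alpha\mapsto1\otimes\alpha$ defines a homomorphism
\[
G_1^{\bL'}\times_{G_1^\bL}E(S)\longrightarrow E(\bL'\otimes_\bL S)
\]
over $G_1^{\bL'}$. It respects the maps $\iota$, and on kernels it is the inclusion of coefficients. Hence the inclusion $\mathcal M_\bL\subseteq\mathcal M_{\bL'}$ corresponds to the transition map in the definition of $\Phi$.

Every pair $(X,c)$ with $c\in\Phi(X)$ is defined at some level, and so is every isomorphism between two such pairs. Therefore $\varinjlim\mathcal P_\bL$ is the semiring defining $\B^\Phi(\Pi)$. Its additive monoid is free on the $\langle U,c\rangle$, and all the assertions follow.
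\end{proof}

If $\K=\Ks$ and $\kappa$ is trivial, then $\Pi=\pi_1(\cG)$. By Proposition~\ref{p:split}, $\Phi(U)$ is then the group of one dimensional Real $2$-representations of $\cG_U$. For finite $G_1$ we recover \cite[Theorem 6.1]{RY}.

\begin{Cor}
The ring $K_0(\cG,\K)$ is reduced. Its only idempotents are $0$ and $1$ if and only if $\Pi/N$ is solvable for every open normal subgroup $N$ of finite index.
\end{Cor}

\begin{proof}
The integral group ring of an abelian group is reduced and has only trivial idempotents. So $K_0(\cG,\K)$ is reduced by Lemma~\ref{l:marks}, and all marks of an idempotent are $0$ or $1$. By the same lemma, an idempotent is then fixed by the endomorphism $(X,c)\mapsto(X,1)$. The image of this endomorphism is the union of the ordinary Burnside rings of the groups $\Pi/N$. By Dress's theorem \cite{Dr}, the Burnside ring of a finite group has only trivial idempotents exactly when the group is solvable.
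\end{proof}

\begin{Ex}
Let $\K=\mathbb R$, and let $\cG$ be the group of order two with odd generator $s$. Then $\Pi=\langle s\rangle\times\langle\tau\rangle$, where $s$ inverts $\mathbb C^\times$ and $\tau$ conjugates it. We have
\[
\begin{array}{c|ccccc}
U&1&\langle s\rangle&\langle\tau\rangle&\langle s\tau\rangle&\Pi\\ \hline
|\Phi(U)|&1&2&2&1&4
\end{array}
\]
For cyclic $U$ one takes invariants modulo norms. For $U=\Pi$ one applies the K\"unneth formula to $H^3(\Pi,\Z)$, with $s$ and $\tau$ acting by $-1$. Thus $K_0(\cG,\mathbb R)$ has rank ten, in agreement with the ten classical types of real algebras with involution. Over $\mathbb C$ the rank is three.
\end{Ex}

\section{The range of the Morita model}\label{s:morita}

From now on $\kappa$ is trivial, so that $\cG^\bL=\cG\times\Gal(\bL/\K)$. Recall that $\cG$ has the Morita property over $\K$ if every Real $2$-module is strictifiable. The pseudofunctor $\Theta$, from strict separable $\cG$-algebras to Real $2$-modules, is a local biequivalence \cite[Proposition 5.2]{RY}. So the Morita property says exactly that it is a biequivalence.

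\subsection{Realizability}

Following \cite{RW,RY}, we call a central extension $E$ by $\bL^\times$ \emph{realizable} if it has a non-zero finite dimensional representation over $\bL$ on which each $\lambda\in\bL^\times$ acts as the scalar $\lambda$. The next result reduces the Morita property to ordinary projective representations; compare \cite[Theorem 5.1]{RY} for separably closed fields.

\begin{Prop}\label{p:realizable}
A crossed module $\cG$ has the Morita property over $\K$ if and only if, for every level $\bL$ and every even subgroup $P\le\pi_1(\cG)$ of finite index, every central extension of $\cG_P$ by $\bL^\times$ is realizable.
\end{Prop}

\begin{proof}
By Proposition~\ref{p:descent}, the Morita property means that, at each level, every split Real $2$-module $\D$ of $\cG^\bL$ is strictifiable. Identify $P$ with $P\times1\le\pi_1(\cG^\bL)$, so that $\overline P$ acts covariantly and $\bL$-linearly. Suppose that $P$ fixes the class of a simple object $S_y$ of $\D$, and put $E=E(S_y)_{\overline P}$.

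Assume the Morita property. Then $\D$ has an equivariant generator $(V,\alpha_g)$, and $E$ is realized on $\Hom(V,S_y)$ by
\[
(g,\beta)\colon u\longmapsto\beta\circ\rho(g)(u)\circ\alpha_g^{-1}.
\]
Every central extension of $\cG_P$ by $\bL^\times$ arises as such an $E$. To see this, take $X=\pi_1(\cG^\bL)/P$ and apply Lemma~\ref{l:shapiro}, Proposition~\ref{p:split} and \eqref{e:cy}.

Conversely, given $\D$, choose $P$ to fix all classes of simple objects. Let $W_y$ realize $E(S_y)_{\overline P}$. The dual representation and the tautological structure on $S_y$ give a homomorphism $E(S_y)_{\overline P}\to E(W_y^*\otimes_\bL S_y)$ which is trivial on $\bL^\times$. So $\bigoplus_yW_y^*\otimes_\bL S_y$ is a $\overline P$-equivariant generator, and Lemma~\ref{l:induce} applies.
\end{proof}

\subsection{A homological criterion}

We need the following folklore consequence of Mal'cev's theorem \cite{Ma}, which states that finitely generated linear groups are residually finite.

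\begin{Lem}\label{l:malcev}
A central extension $E$ of a finitely generated group $H$ by $\bL^\times$ is realizable if and only if $\bL^\times\cap[E_U,E_U]=1$ for some $U\le H$ of finite index.
\end{Lem}

\begin{proof}
Let $r\colon E\to GL_n(\bL)$ be a realization. Choose a finitely generated subgroup $E'\le E$ that maps onto $H$. By Mal'cev's theorem, $E'$ has a subgroup $E''$ of finite index such that $r(E'')$ contains no scalar $\lambda\ne1$ with $\lambda^n=1$. Let $U$ be the image of $E''$ in $H$. Then $[E_U,E_U]=[E'',E'']$. A scalar $\lambda$ in this group has $\lambda^n=\det r(\lambda)=1$, so $\lambda=1$.

Conversely, suppose that $\bL^\times\cap[E_U,E_U]=1$. Then $E_U$ is the pullback of the abelian extension $E_U^{\ab}$ of $U^{\ab}$ by $\bL^\times$. The finitely generated group $U^{\ab}$ has a free abelian subgroup of finite index, over which this extension splits. Hence $E$ has a subgroup $\bL^\times\times U'$ of finite index. Inducing the first projection from this subgroup gives a realization.
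\end{proof}

\begin{Thm}\label{t:criterion}
Assume that $G_1$ is finitely generated.
\begin{enumerate}[label=(\roman*)]
\item The Morita property over $\K$ is equivalent to the following condition. For every $P\le\pi_1(\cG)$ of finite index and every finite Galois extension $\bL/\K$, each homomorphism $H_2(\cG_P)\to\bL^\times$ kills the image of $H_2(U)$ for some $U\le\overline P$ of finite index.
\item The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\cG$ has the Morita property over every field.
\item $\cG$ has the Morita property over some algebraically closed field of characteristic zero.
\item For every $P\le\pi_1(\cG)$ of finite index, the map $H_2(U)\to H_2(\cG_P)$ is zero for some $U\le\overline P$ of finite index.
\end{enumerate}
\end{enumerate}
\end{Thm}

\begin{proof}
Each $\overline P$ is finitely generated. By Proposition~\ref{p:realizable} and Lemmas~\ref{l:malcev} and~\ref{l:uct}, the Morita property is equivalent to the condition in (i) for even $P$. The condition for any $P$ follows from the condition for its even part $P_0$, by composing with $H_2(\cG_{P_0})\to H_2(\cG_P)$. This proves (i), and with it (c)$\Rightarrow$(a). The implication (a)$\Rightarrow$(b) is trivial.

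Assume (b) for a field $\K$, and fix $P$. The group $\overline P$ has countably many subgroups of finite index, so they contain a cofinal chain $U_1\ge U_2\ge\cdots$. Let $I_n$ be the image of $H_2(U_n)$ in $H_2(\cG_P)$. These groups are countable and decrease with $n$.

Let $\psi\colon I_1\to S^1$ be a character. Its image is a countable subgroup of the circle, so it embeds in $\mathbb Q/\Z\oplus\mathbb Q^{(\mathbb N)}$. This group embeds in $\K^\times$, which is divisible, has torsion subgroup $\mathbb Q/\Z$ and has infinite rank. By divisibility, the resulting map $I_1\to\K^\times$ extends to $H_2(\cG_P)$. By (i) it kills some $I_n$, and so does $\psi$.

The compact group $\Hom(I_1,S^1)$ is therefore the increasing union of the annihilators $I_n^\perp$, which are closed subgroups. By Baire's theorem one of them has an interior point, so all later ones are open. By compactness, some $I_n^\perp$ is the whole group. Thus $I_n=0$.
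\end{proof}

\begin{Ex}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For $\cG=\Z^2$, the map $H_2(U)\to H_2(P)$ is multiplication by $|P:U|$ on $\Z$. So the Morita property holds exactly when all $\bL^\times$ are torsion, that is, when $\K$ is algebraic over a finite field.

\item Every subgroup of finite index in $\Z[\tfrac12]\rtimes_2\Z$ is isomorphic to $\Z[\tfrac12]\rtimes_{2^m}\Z$ for some $m\ge1$. It has $H_2=0$ by the Wang sequence. So this group has the Morita property over every field, although it is not virtually free.

\item A central extension $G_2\to G_1$ with kernel $Z$ is a crossed module with $\pi_1=1$ and $\pi_2=H_2(\cG)=Z$. Its extensions by $\mathbb C^\times$ are the pushouts of $G_2$ along characters of $Z$. So the Morita property over $\mathbb C$ means that $Z$ acts by any given character in some non-zero finite dimensional representation of $G_2$.

The preimage of $Sp_4(\Z)$ in the universal cover of $Sp_4(\mathbb R)$ is a central extension by $\Z$. By Deligne \cite{De}, all its subgroups of finite index contain $2\Z$. Let $G_2$ be its quotient by $3\Z$. By Mal'cev's theorem, $Z=\Z/3$ acts trivially in every finite dimensional representation of $G_2$. Thus $G_2\to Sp_4(\Z)$ presents a finite $2$-group and fails the Morita property over $\mathbb C$.

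\item Finite generation cannot be dropped from Theorem~\ref{t:criterion}. Consider $SL_2(\mathbb C)\to PSL_2(\mathbb C)$, and the perfect double cover of the finitary alternating group $A_\infty$. In both cases $G_1$ has no proper subgroup of finite index, and $H_2(G_1)$ maps onto $H_2(\cG)=\Z/2$. By (iii), the first has the Morita property over $\mathbb C$. The second does not, because the simple group $A_\infty$ is not linear.
\end{enumerate}
\end{Ex}

\begin{Prob}
Find a counterpart of Theorem~\ref{t:criterion} for N-weak $\cG$-algebras which are finite dimensional but not separable.
\end{Prob}

\subsection{Infinite matrices}

In the ungraded theory, Rumynin and Wendland \cite[\S 3]{RW} handle non-realizable cocycles with infinite dimensional full matrix algebras. This cannot be copied in the Real case. If $W$ is infinite dimensional, then $\End_\K(W)$ has no anti-automorphism, since its minimal left and right ideals have the different dimensions $\dim W$ and $\dim W^*$.

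We use instead the algebra $M_I(A)$ of $I\times I$ matrices over $A$ with finitely many non-zero entries in each row and each column. Let $\Theta_B^\circ\subseteq\Theta_B$ denote the full subcategory of semisimple modules.

\begin{Thm}\label{t:infinite}
Let $\cG$ and $\K$ be arbitrary, and let $\C$ be a Real $2$-module. There are a separable algebra $A$ and a strict $\cG$-algebra structure on $B=M_{G_1}(A)$ such that $\Theta_B^\circ$ is invariant under $\cG$ and equivalent to $\C$.
\end{Thm}

\begin{proof}
Consider the category whose objects are families of objects of $\C$ indexed by subsets of $G_1$, and whose morphisms are row and column finite matrices. The finiteness condition is preserved by transposition. So the action of $\cG$ extends entrywise to this category, with odd elements also transposing matrices. Its completion contains $\C$ as an invariant full subcategory.

Let $V$ be the sum of one simple object of $\C$ from each isomorphism class, and put $A=\End(V)$. Formula \eqref{e:induce} with $U=1$ makes the family $W=(t\cdot V)_{t\in G_1}$ equivariant. Since $t\cdot V\simeq V$, we have $B:=\End(W)\simeq M_{G_1}(A)$. By Lemma~\ref{l:generator}, $B$ is a strict $\cG$-algebra, and $\Hom(W,-)$ embeds $\C$ equivariantly as a full subcategory of $\Theta_B$. It remains to identify the essential image.

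Let $S\in\C$ be simple. A non-zero $u\colon W\to S$ has a non-zero component, hence a right inverse $j$. Any $u'\colon W\to S$ equals $u\circ(ju')$. So $\Hom(W,S)$ is a simple $B$-module, and the image lies in $\Theta_B^\circ$.

Conversely, let $J\subseteq B$ be the two-sided ideal of matrices with finitely many non-zero entries. As a right module, $J=\bigoplus_t\Hom(W,t\cdot V)$ is a sum of modules $\Hom(W,S)$. A simple projective $B$-module is isomorphic to a minimal right ideal $N$. Since $NJ\ne0$, we have $N=NJ\subseteq J$. Hence $N\simeq\Hom(W,S)$ for some $S$.
\end{proof}

\section{Real surface characters}\label{s:char}

In this chapter $\K$ is algebraically closed of characteristic zero. Thus $\Pi=\pi_1(\cG)$ and $\Phi(U)=H^2(\cG_U,\K^\times)$, where odd elements invert $\K^\times$.

\subsection{Surface data}

A \emph{surface datum} is a pair $\Sigma=(w,x)$. Here $w$ is a formal product of commutators $[a,b]$ of even elements and squares $f^2$ of odd elements of $G_1$, and $x\in G_2$ is such that $\partial x$ is the value of $w$. The elements $a,b,f$ are its \emph{letters}. A surface datum describes a map to $B\cG$ from a connected sum of tori and projective planes. One commutator gives the torus and two squares give the Klein bottle, the surfaces of \cite[\S 7]{RY}.

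The data with letters in $\overline U$ form a monoid $\mathcal S_U$, with product $(w,x)(w',x')=(ww',xx')$. Let $c=[E,\iota]\in H^2(\cG_U,\K^\times)$ and $\Sigma\in\mathcal S_U$. Lift the letters to $E$, let $\widetilde w\in E$ be the resulting value of $w$, and put
\[
c(\Sigma)=\widetilde w\,\iota(x)^{-1}\in\K^\times.
\]
This does not depend on the lifts, because even elements centralize $\K^\times$ and odd elements invert it. It is multiplicative in both $c$ and $\Sigma$. It is an algebraic form of the evaluation of a cohomology class on a surface, as in Turaev's homotopy field theories \cite{Tu}.

\begin{Lem}\label{l:surfaces}
If $c(\Sigma)=1$ for all $\Sigma\in\mathcal S_U$, then $c=1$.
\end{Lem}

\begin{proof}
The elements $\widetilde w$, for all words $w$ of the above shape, form a normal subgroup $D$ of $E$. If $\widetilde w\,\iota(x)^{-1}$ lies in $\K^\times$, then $(w,x)$ is a surface datum, so this element is $1$. Hence $\K^\times$ embeds in $Q=E/D\iota(G_2)$.

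The even part $Q_0$ of $Q$ is abelian. Every odd element of $Q$ has square $1$, so odd elements invert $Q_0$ by conjugation. The divisible group $\K^\times$ has a complement in $Q_0$. Adjoining one odd element, if there is any, gives a complement in $Q$. Its preimage is a complement to $\K^\times$ in $E$ that contains $\iota(G_2)$. Thus $c=1$.
\end{proof}

\subsection{Characters and marks}

The \emph{surface character} of a Real $2$-module $\C$ is the function
\[
\chi_\C(\Sigma)=\sum_S\widetilde w\,\iota_S(x)^{-1}\in\K.
\]
The sum runs over the classes of simple objects $S$ fixed by all letters of $\Sigma$, and each term is computed in $E(S)$. The character is additive under $\boxplus$. It is multiplicative under $\boxtimes$, as one sees by tensoring lifts. So each $\Sigma$ defines a ring homomorphism $\chi(\Sigma)\colon K_0(\cG,\K)\to\K$.

\begin{Thm}\label{t:char}
\leavevmode
\begin{enumerate}[label=(\roman*)]
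\item The homomorphisms $\chi(\Sigma)$ are jointly injective on $\K\otimes_\Z K_0(\cG,\K)$. In particular, $\chi_\C$ determines $\C$ up to equivalence.
\item If $\pi_1(\cG)$ and $\pi_2(\cG)$ are finite, then every ring homomorphism $K_0(\cG,\K)\to\K$ equals some $\chi(\Sigma)$.
\end{enumerate}
\end{Thm}

\begin{proof}
Suppose that all $\chi(\Sigma)$ kill an element $z$. Let $U\le\Pi$ have finite index, and write $m_U(z)=\sum_cn_c[c]$. Choose a normal subgroup $N$ of finite index in $\Pi$ which lies in $U$ and acts trivially on all sets occurring in $z$.

Choose elements of $\overline U$ whose images generate $U/N$. Let $w_0$ be the product of the words $[a,a]$ for the even ones and $f^2(f^{-1})^2$ for the odd ones. Put $\Sigma_0=(w_0,1)$. Then $c(\Sigma_0)=1$ for every $c\in\Phi(U)$.

For $\Sigma\in\mathcal S_U$, the letters of $\Sigma_0\Sigma$ generate $U/N$. In the sets occurring in $z$, their common fixed points are therefore the $U$-fixed points. By \eqref{e:cy},
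\[
0=\chi(\Sigma_0\Sigma)(z)=\sum_cn_c\,c(\Sigma).
\]
By Lemma~\ref{l:surfaces}, distinct classes $c$ give distinct characters of the monoid $\mathcal S_U$. These are linearly independent by Dedekind's lemma, so $m_U(z)=0$. Lemma~\ref{l:marks} gives $z=0$. The second assertion of (i) follows from Theorem~\ref{t:burnside}.

For (ii), restriction of $\iota$ defines a homomorphism $\Phi(U)\to\Hom(\pi_2(\cG),\K^\times)$ with finite target. An extension in its kernel is the pullback of the extension $E/\iota(G_2)$ of $U$. The group $H^2(U,\K^\times)$ is finite: it is killed by $n=|U|$, so it is a quotient of $H^2(U,\mu_n)$. Hence each $\Phi(U)$ is finite, and $\K\otimes_\Z K_0(\cG,\K)$ is finite dimensional. By (i) this algebra is a product of copies of $\K$, and joint injectivity forces each of its projections to occur among the $\chi(\Sigma)$.
\end{proof}

Part (ii) is a converse to \cite[Corollary 7.2]{RY}, which shows that Real $2$-characters are marks.

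\begin{Ex}
No fixed bound on the genus suffices. Let $\cG=(\Z/2)^r$ be trivially graded. Its ordinary Burnside ring contains a non-zero element whose marks vanish at all proper subgroups. Every surface datum with fewer than $r$ letters kills this element.

Non-orientable surfaces of odd genus are also needed. Let $\cG$ be the group of order two with odd generator $f$. Its two one dimensional Real $2$-representations have $\widetilde f^{\,2}=1$ and $\widetilde f^{\,2}=-1$. Their characters differ exactly on the data with an odd number of squares.
\end{Ex}

\end{document}
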